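\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbf{N}}
\newcommand{\NpA}{\mathbf{N}^{+}\mathbf{A}_{m,n}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Nec}{\textup{\textsc{Nec}}}
\newcommand{\MP}{\textup{\textsc{MP}}}
\newcommand{\Ros}{\textup{\textsc{Ros}}}
\newcommand{\RosBox}{\ensuremath{\Ros^{\Box}}}
\newcommand{\F}{\mathcal{F}}

\title{A short proof of the finite frame property of some extensions of the pure logic of necessitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

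\maketitle

\begin{abstract}
The logic $\NpA$ extends the pure logic of necessitation by the scheme $\Box^n\varphi\to\Box^m\varphi$ and the rule $\neg\Box\varphi\,/\,\neg\Box\Box\varphi$.
Kurahashi and Sato proved that it has the finite frame property for all $m,n\in\mathbb{N}$.
We give a short, self-contained proof of their theorem in its full form.
The hardest case, $n=0$, was originally treated by three nested inductions.
Here it is settled by one explicit model on $(\mathbb{Z}/m\mathbb{Z})^r$.
\end{abstract}

\section{Introduction}

The pure logic of necessitation $\N$ is classical propositional logic with necessitation as its only modal principle.
It arose in the work of Fitting, Marek, and Truszczy\'nski \cite{FMT} on non-monotonic reasoning.
They gave it a semantics with one accessibility relation for each formula, and showed that finite frames suffice.

Kurahashi \cite{Kur} used these finite frames to identify $\N$ as the provability logic of all provability predicates, and obtained a similar result for $\mathbf{N4}=\N+(\Box\varphi\to\Box\Box\varphi)$.
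Kurahashi and Sato \cite{KS} then considered the general scheme $\Box^n\varphi\to\Box^m\varphi$.
They found that for $m=0$ and $n\ge2$ completeness requires an additional rule \RosBox, and proved that the logic $\NpA$ with this rule has the finite frame property for all $m$ and $n$.
Kogure \cite{Kog} has since applied their theorem to arithmetical completeness, and Sato \cite{Sato} has proved cut elimination and uniform Lyndon interpolation for the same logics.
Both quote the theorem from \cite{KS}, and we know of no other proof of it.

That proof is long.
For $n\ge1$, the frame condition is verified in eight cases.
For $n=0$, the case $m=1$ is treated separately, and the countermodel for $m\ge2$ is glued together by three nested inductions, which rest on a new notion of modal degree and a classification of subformulae.
Our purpose is to prove the same theorem without this machinery.
We use nothing beyond classical propositional logic; the citations below only record where ideas come from.

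Section \ref{sec:pre} fixes the semantics.
In Section \ref{sec:logic} we prove soundness.
Shifting the indices of the accessibility relations handles \RosBox{} for all $m$ and $n$ at once, in place of the case distinction and auxiliary frames of \cite[Section 4]{KS}.

In Section \ref{sec:ffp} we state the main theorem and prove it for $n\ge1$.
We use the canonical relation of \cite[Section 3]{Kur}, and obtain the inner points of a path from \Nec{} and \RosBox{} as in \cite[Section 5]{KS}.
However, our worlds are finitely many maximal consistent sets of the \emph{whole} language, and this reduces the eight cases to two.
Keeping one witness per formula is a familiar device, found for instance in Ladner's small models for $\mathbf{S5}$ \cite{Lad}; see also Tominaga's announcement \cite{Tom} that satisfiability in $\N$ is NP-complete.

Section \ref{sec:ffp2} treats $n=0$ and contains the main simplification.
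The idea of refuting $\Box^k\chi$ along a cycle of length $m$ is due to Kurahashi and Sato \cite[Section 6]{KS}.
What is new is to give each $\chi$ its own coordinate in a power of $\mathbb{Z}/m\mathbb{Z}$.
The model can then be written down at once, its frame condition is immediate, and a single induction on formulae verifies it for every $m\ge1$.
Section \ref{sec:future}, which is not needed for the main theorem, comments on logics with several axiom schemata.

\section{Preliminaries}\label{sec:pre}

Formulae are built from propositional variables and $\bot$ by $\neg$, $\lor$ and $\Box$; the other connectives are abbreviations.
We write $\MF$ for the set of formulae and $\Sub(\psi)$ for the set of subformulae of $\psi$.
The logic $\N$ has all tautologies as axioms, and its rules are modus ponens (\MP) and $\varphi\,/\,\Box\varphi$ (\Nec).

\begin{definition}[\cite{FMT}]
An \emph{$\N$-frame} $(W,\{\prec_\varphi\}_{\varphi\in\MF})$ consists of a non-empty set $W$ and a binary relation $\prec_\varphi$ on $W$ for each formula $\varphi$.
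It is \emph{finite} if $W$ is finite.
An \emph{$\N$-model} adds a truth value for each variable at each world.
Satisfaction is classical for $\bot$, $\neg$ and $\lor$, and
\[
  x\Vdash\Box\varphi \iff y\Vdash\varphi \text{ for all $y$ with } x\prec_\varphi y.
\]
A formula is \emph{valid} on a frame if it holds at every world of every model on that frame.
\end{definition}

\begin{definition}[\cite{KS}]
Let $\F$ be an $\N$-frame and $m,n\in\mathbb{N}$.
\begin{itemize}
  \item A \emph{$\rho$-path of length $k$} from $x$ to $y$ is a sequence
  \[
    x=z_k\prec_{\Box^{k-1}\rho}z_{k-1}\prec_{\Box^{k-2}\rho}\cdots\prec_{\Box\rho}z_1\prec_\rho z_0=y.
  \]
  We write $x\prec_\rho^k y$ if there is one. In particular, $x\prec^0_\rho y$ means $x=y$.
  \item For $\Gamma\subseteq\MF$, the frame $\F$ is \emph{$\Gamma$-$(m,n)$-accessible} if $x\prec^m_\rho y$ implies $x\prec^n_\rho y$ whenever $\Box^m\rho\in\Gamma$.
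  \item $\F$ is \emph{$(m,n)$-accessible} if it is $\MF$-$(m,n)$-accessible.
\end{itemize}
\end{definition}

Applying the clause for $\Box$ repeatedly, we see that in every $\N$-model
\begin{equation}\label{eq:box}
  x\Vdash\Box^k\rho \iff y\Vdash\rho \text{ for all $y$ with } x\prec^k_\rho y.
\end{equation}

\section{The logic $\NpA$}\label{sec:logic}

The logic $\NpA$ of \cite{KS} is $\N$ together with the following axiom scheme and rule:
\[
  \mathrm{Acc}_{m,n}:\ \Box^n\varphi\to\Box^m\varphi,
  \qquad\qquad
  \RosBox:\ \frac{\neg\Box\varphi}{\neg\Box\Box\varphi}.
\]

\begin{theorem}[Soundness of $\NpA$]\label{thm:sound}
Every theorem of $\NpA$ is valid on all $(m,n)$-accessible $\N$-frames.
\end{theorem}

\begin{proof}
We use induction on derivations.
Tautologies, \MP{} and \Nec{} are clear, and $\mathrm{Acc}_{m,n}$ is valid by (\ref{eq:box}).

For \RosBox, suppose that $\neg\Box\varphi$ is valid on all $(m,n)$-accessible frames, and let $x$ be a world of a model on such a frame $\F$.
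Define a frame $\F'$ on the same worlds by ${\prec'_\rho}:={\prec_{\Box\rho}}$ for all $\rho$.
The $\rho$-paths of $\F'$ are exactly the $\Box\rho$-paths of $\F$, so $\F'$ is also $(m,n)$-accessible.
Hence $\neg\Box\varphi$ is valid on $\F'$, so there is a $y$ with $x\prec'_\varphi y$, that is, $x\prec_{\Box\varphi}y$.
Since $\neg\Box\varphi$ is valid on $\F$ too, $y\nVdash\Box\varphi$.
Thus $x\nVdash\Box\Box\varphi$.
\end{proof}

\section{The finite frame property of $\NpA$}\label{sec:ffp}

This section and the next establish the main theorem.

\begin{theorem}[Kurahashi and Sato {\cite[Theorem 5.1]{KS}}]\label{thm:main}
For all $m,n\in\mathbb{N}$ and $\psi\in\MF$, these four conditions are equivalent:
\begin{enumerate}
  \item $\NpA\vdash\psi$.
  \item $\psi$ is valid on all $(m,n)$-accessible $\N$-frames.
  \item $\psi$ is valid on all finite $(m,n)$-accessible $\N$-frames.
  \item $\psi$ is valid on all finite $\Sub(\psi)$-$(m,n)$-accessible $\N$-frames.
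\end{enumerate}
\end{theorem}

Theorem \ref{thm:sound} gives $(1\Rightarrow2)$, and $(2\Rightarrow3)$ is trivial.
For $(3\Rightarrow4)$ we redefine the relations that are irrelevant to $\psi$, as in \cite{Kur,KS}, but with a simpler choice.

\begin{lemma}[$(3\Rightarrow4)$ of Theorem \ref{thm:main}]\label{lem:extend}
For each $\Sub(\psi)$-$(m,n)$-accessible $\N$-frame $\F$ there is an $(m,n)$-accessible $\N$-frame $\F'$ with the same worlds such that $\psi$ is valid on $\F$ if and only if it is valid on $\F'$.
\end{lemma}

\begin{proof}
Keep $\prec_\varphi$ when $\Box\varphi\in\Sub(\psi)$.
Replace every other relation by $W\times W$ if $m\le n$, and by $\emptyset$ if $m>n$.
The evaluation of $\psi$ involves only kept relations, so its validity is unaffected.
Now take a $\rho$-path of length $m$ from $x$ to $y$ in the new frame $\F'$.

\emph{Case 1: $\Box^m\rho\in\Sub(\psi)$.}
The path uses only kept relations, so $\F$ has a $\rho$-path of length $n$ from $x$ to $y$.
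This is also a path in $\F'$: if $m\le n$, no relation has shrunk, and if $m>n$, it uses only kept relations.

\emph{Case 2: $\Box^m\rho\notin\Sub(\psi)$.}
Then $\prec_{\Box^j\rho}$ has been replaced whenever $j+1\ge m$.
If $m>n$, the first step of the path would lie in an empty relation.
So $m\le n$, and prefixing $n-m$ loops at $x$ gives a $\rho$-path of length $n$.
\end{proof}

It remains to prove $(4\Rightarrow1)$.
When $m=n$, the axiom is a tautology and every frame satisfies the frame condition, so the theorem for $(0,0)$ is the same as for $(1,1)$.
We may therefore assume that $n\ge1$, or that $n=0$ and $m\ge1$.

Until the end of the proof, ``provable'' refers to $\NpA$, and $\psi$ is a fixed unprovable formula.
Treat variables and formulae of the form $\Box\varphi$ as propositional atoms.
A \emph{maximal consistent set} is the set of all formulae true under some Boolean valuation that satisfies every provable formula.
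By Lindenbaum's lemma, we can choose for each formula $\varphi$ a maximal consistent set $S_\varphi$ such that
\begin{equation}\label{eq:witness}
  \varphi\notin S_\varphi \quad\text{whenever $\varphi$ is unprovable.}
\end{equation}
(For provable $\varphi$, take $S_\varphi:=S_\psi$.)

\begin{lemma}[$(4\Rightarrow1)$ of Theorem \ref{thm:main} for $n\ge1$]\label{lem:positive}
If $n\ge1$, then $\psi$ is refuted on a finite $\Sub(\psi)$-$(m,n)$-accessible $\N$-frame.
\end{lemma}

\begin{proof}
Define a model by
\begin{gather*}
  W:=\{S_{\Box^k\rho},\ S_{\neg\Box^k\rho} \mid \rho\in\Sub(\psi),\ 0\le k<n\},\\
  x\prec_\varphi y \;:\Longleftrightarrow\; \Box\varphi\notin x \text{ or } \varphi\in y,
  \qquad\qquad
  x\Vdash p \;:\Longleftrightarrow\; p\in x.
\end{gather*}
By induction on $\varphi\in\Sub(\psi)$, we have $x\Vdash\varphi$ if and only if $\varphi\in x$.
Only the step for $\Box\varphi$ needs an argument.
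If $\Box\varphi\in x$, every $\prec_\varphi$-successor of $x$ contains $\varphi$.
If $\Box\varphi\notin x$, then $\varphi$ is unprovable by \Nec, so $S_\varphi\in W$ is a $\prec_\varphi$-successor of $x$ that omits $\varphi$.
This completes the induction, and it follows that $S_\psi\nVdash\psi$.

Now let $\Box^m\rho\in\Sub(\psi)$ and $x\prec^m_\rho y$.
Put $z_n:=x$ and $z_0:=y$.
We choose $z_k\in W$ for $0<k<n$ so that $z_k\prec_{\Box^{k-1}\rho}z_{k-1}$ for all $1\le k\le n$.

\emph{Case 1: $\Box^n\rho\notin x$.}
By \Nec, $\Box^k\rho$ is unprovable for $0<k<n$.
Take $z_k:=S_{\Box^k\rho}$.
Each step holds because $\Box^k\rho\notin z_k$ for $1\le k\le n$.

\emph{Case 2: $\Box^n\rho\in x$.}
By $\mathrm{Acc}_{m,n}$ we have $\Box^m\rho\in x$.
Each step of the given path of length $m$ removes one box, so $\rho\in y$.
By \RosBox, $\neg\Box^k\rho$ is unprovable for $0<k<n$.
Take $z_k:=S_{\neg\Box^k\rho}$.
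Each step holds because $\Box^{k-1}\rho\in z_{k-1}$ for $1\le k\le n$.
\end{proof}

\section{The finite frame property of $\NpA$, continued}\label{sec:ffp2}

We turn to $n=0$ and $m\ge1$.
The axiom is now $\varphi\to\Box^m\varphi$, and the frame condition says that every path of length $m$ returns to its starting point.

Call a formula a \emph{root} if it does not begin with $\Box$.
Every formula is uniquely of the form $\Box^k\chi$ with $k\ge0$ and $\chi$ a root.
To refute $\Box^k\chi$ at a world $w$, we walk round a cycle of length $m$ through $w$ whose other points refute $\chi$.
These points need cycles of their own for the roots inside $\chi$, and so on.
A product of cyclic groups supplies all these cycles at once.

\begin{lemma}[$(4\Rightarrow1)$ of Theorem \ref{thm:main} for $n=0$]\label{lem:zero}
If $n=0$ and $m\ge1$, then $\psi$ is refuted on a finite $(m,0)$-accessible $\N$-frame.
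\end{lemma}

\begin{proof}
List the distinct roots in $\Sub(\psi)$ as $\chi_1,\dots,\chi_r$ in order of non-decreasing length, and put $\chi_{r+1}:=\psi$.
Let
\[
  W:=(\mathbb{Z}/m\mathbb{Z})^r,
\]
with unit vectors $e_1,\dots,e_r$.
For $w\in W$, let $h(w)$ be the least $i$ with $w_i\ne0$, and let $h(0):=r+1$.
Label $w$ with the maximal consistent set $T_w:=S_{\chi_{h(w)}}$, and let $w\Vdash p$ if and only if $p\in T_w$.
For $1\le i\le r$ and $k\ge0$, define
\[
  u\prec_{\Box^k\chi_i}v \;:\Longleftrightarrow\;
  v=u+e_i \ \text{ and }\ \bigl(u_i\ne0 \text{ or } \Box^{k+1}\chi_i\notin T_u\bigr).
\]
All other relations are empty.

All steps of a $\rho$-path add the same vector $e_i$, where $\chi_i$ is the root of $\rho$.
Since $me_i=0$, the frame is $(m,0)$-accessible.
As $T_0=S_\psi$ omits $\psi$, the following claim gives $0\nVdash\psi$ and finishes the proof.

\begin{claim}
For all $w\in W$ and $\varphi\in\Sub(\chi_{h(w)})$, we have $w\Vdash\varphi$ if and only if $\varphi\in T_w$.
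\end{claim}

We use induction on the length of $\varphi$, for all $w$ simultaneously.
Variables, $\bot$, $\neg$ and $\lor$ are immediate, so let $\varphi=\Box^k\chi_i$ with $k\ge1$ and $i\le r$.
Since $\chi_i$ is shorter than $\chi_{h(w)}$, we have $i<h(w)$ (trivially so if $h(w)=r+1$).
Thus $w_1=\dots=w_i=0$.

If $\varphi\in T_w$, then $w$ has no $\prec_{\Box^{k-1}\chi_i}$-successor, so $w\Vdash\varphi$.

Suppose that $\varphi\notin T_w$.
Then $\chi_i$ is unprovable by \Nec.
Consider the worlds $u^t:=w+te_i$ for $0\le t\le k$.
\begin{itemize}
  \item If $m$ divides $t$, then $u^t=w$.
  Moreover $\Box^{k-t}\chi_i\notin T_w$, because $t/m$ instances of the axiom prove $\Box^{k-t}\chi_i\to\Box^k\chi_i$.
  \item Otherwise, the $i$-th coordinate of $u^t$ is non-zero and $h(u^t)=i$.
  So $T_{u^t}=S_{\chi_i}$, which omits $\chi_i$ by (\ref{eq:witness}).
\end{itemize}
For $t<k$, either alternative gives $u^t\prec_{\Box^{k-t-1}\chi_i}u^{t+1}$.
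Hence $w\prec^k_{\chi_i}u^k$.
For $t=k$, either alternative gives $\chi_i\in\Sub(\chi_{h(u^k)})$ and $\chi_i\notin T_{u^k}$.
Hence $u^k\nVdash\chi_i$ by the induction hypothesis.
By (\ref{eq:box}), $w\nVdash\varphi$.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.
It also recovers the decidability result of \cite{KS}, with explicit bounds.

\begin{corollary}
An unprovable formula with $s$ subformulae is refuted on an $(m,n)$-accessible $\N$-frame with at most $2ns$ worlds if $n\ge1$, and at most $m^s$ worlds if $n=0<m$.
Every logic $\NpA$ is decidable.
\end{corollary}

\begin{proof}
The bounds come from Lemmas \ref{lem:extend}, \ref{lem:positive} and \ref{lem:zero}.
So condition 4 of Theorem \ref{thm:main} need only be tested on frames of bounded size.
This is a finite task, since $\Sub(\psi)$-$(m,n)$-accessibility and the validity of $\psi$ involve only finitely many relations and variables.
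\end{proof}

\section{Future Work}\label{sec:future}

For $X\subseteq\mathbb{N}^2$, let $\mathbf{NA}^+_X$ be $\N$ with \RosBox{} and all $\mathrm{Acc}_{m,n}$ for $(m,n)\in X$.
Call a frame \emph{$X$-accessible} if it is $(m,n)$-accessible for all $(m,n)\in X$.
Kurahashi and Sato \cite[Section 7]{KS} ask whether $\mathbf{NA}^+_X$ is sound and complete for these frames.
The arguments above give a partial answer.

\begin{proposition}\leavevmode
\begin{enumerate}
  \item For every $X$, the logic $\mathbf{NA}^+_X$ is sound for the $X$-accessible $\N$-frames.
  \item It is complete for them if $n\ge1$ for all $(m,n)\in X$.
  \item It is incomplete for them if $X=\{(2,0),(3,0)\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For 1, repeat the proof of Theorem \ref{thm:sound}; the shift preserves $(m,n)$-accessibility for all pairs at once.
For 2, repeat the proof of Lemma \ref{lem:positive} with $\MF$ in place of $\Sub(\psi)$ and with all maximal consistent sets of $\mathbf{NA}^+_X$ as worlds.

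For 3, note that every $p$-path $z_3,z_2,z_1,z_0$ in an $X$-accessible frame satisfies $z_3=z_0=z_2$.
So $\Box^2p\to\Box^3p$ is valid on such frames by (\ref{eq:box}).
To see that it is unprovable, let $K_0=\emptyset$, $K_1=\mathbb{N}$ and $K_2=\{2,4,5,6,\dots\}$.
Define Boolean valuations $v_0,v_1,v_2$ recursively: $v_j(\Box^kp)=1$ if and only if $k\in K_j$, the other variables are false, and $v_j(\Box\varphi)=v_j(\varphi)$ if the root of $\varphi$ is not $p$.
All three satisfy the axioms, as each $K_j$ is closed under adding $2$ and $3$.
A formula on which they agree cannot have root $p$, so truth under all three is preserved by \Nec{} and \RosBox, as well as by \MP.
But $v_2$ refutes $\Box^2p\to\Box^3p$.
\end{proof}

The frame used for part 2 is infinite, and the choice made in Lemma \ref{lem:extend} depends on whether $m\le n$.
We therefore leave the following open.

\begin{problem}
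For which $X\subseteq\mathbb{N}^2$ is $\mathbf{NA}^+_X$ the logic of the finite $X$-accessible $\N$-frames?
\end{problem}

\end{document}
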